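\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\N}{\nabla}
\newcommand{\tor}{\mathfrak{t}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title[Bismut connections of toric solitons]{Bismut connections of toric generalized K\"ahler-Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the theorem of Apostolov, Barbaro, Streets and Ustinovskiy that $A$-type toric generalized K\"ahler-Ricci solitons correspond to toric steady K\"ahler-Ricci solitons. We write down the two Bismut connections of an $A$-deformation and find frames in which the soliton tensor does not depend on $A$. We also give brief proofs of the accompanying results on completeness, now without the Delzant hypothesis, and on rank $2$ solitons in dimension four.
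\end{abstract}

\maketitle

\section{Introduction}

A generalized K\"ahler structure \cite{GHR, Gualtieri} consists of a Riemannian metric $g$ and two orthogonal complex structures $I, J$ for which the three-forms $d^c_I\omega_I$ and $-d^c_J\omega_J$ are equal and closed. Write $H$ for this form and $\N^{\pm} = \N \pm \frac12 g^{-1}H$. Together with a function $f$, the structure is a \emph{generalized K\"ahler-Ricci soliton} (GKRS) when the tensor
\[
\RR := \Rc^{\N^+} + \N^+ df
\]
vanishes; see \cite{GRFbook} for background. For $I = J$ this is the equation $\Rc + \N^2 f = 0$ of a steady gradient K\"ahler-Ricci soliton (KRS). The Lee forms $\theta_I, \theta_J$ and the potential determine two vector fields,
\[
X_I = \tfrac12 I(\theta_I^{\sharp} - \N f), \qquad X_J = \tfrac12 J(\theta_J^{\sharp} - \N f).
\]

When $I+J$ is invertible, $F = -2g(I+J)^{-1}$ is a symplectic form and the structure is said to be of \emph{symplectic type}. (The case of $I-J$ reduces to this one by changing the sign of $J$.) Boulanger \cite{Boulanger} produced toric structures of this kind by adding a constant skew matrix $A$ to the Hessian of the symplectic potential of a toric K\"ahler metric. These \emph{$A$-deformations}, recalled in \S\ref{ss:A}, were studied further in \cite{Wang, ASU2}.

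\subsection{The correspondence between toric solitons}

Our purpose is to give a simple proof of the following theorem of Apostolov, Barbaro, Streets and Ustinovskiy. All manifolds are connected.

\begin{thm}[{\cite[Theorem 1.1]{ABSU}}] \label{t:main}
Let $(\mathring M^{2n}, F)$ be a symplectic manifold. Let $X_1, \dots, X_n$ be pointwise independent vector fields which preserve $F$ and whose span $\tor$ satisfies $F|_{\tor\times\tor} = 0$.
\begin{enumerate}
\item Let $(F,g,I,J,f)$ be a symplectic-type GKRS such that the $X_i$ preserve $(g,I,J)$ and, at every point, $X_I, X_J \in \tor$ and $I\tor = J\tor$. Then for some $A \in \Lambda^2\tor$ it is the $A$-deformation of a $\tor$-invariant KRS $(g_K, J_K, f_K)$ on $\mathring M$ with K\"ahler form $F$, and
\[
-\tfrac12 J_K\N f_K = \tfrac12(X_I + X_J).
\]
\item Let $(g_K,J_K,f_K)$ be a KRS with K\"ahler form $F$ such that the $X_i$ preserve $(g_K,J_K)$ and $J_K \N f_K \in \tor$ at every point. Then for each $A \in \Lambda^2\tor$ there is a smooth function $f$ which makes the $A$-deformation a symplectic-type GKRS satisfying the hypotheses of {\rm (1)}.
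\end{enumerate}
In both cases the potentials are related by $e^{-f}dV_g = e^{-f_K}dV_{g_K}$, and $X_I, X_J$ are linear combinations of the $X_i$ with constant coefficients.
\end{thm}

The proof in \cite{ABSU}, the only earlier one we know, starts from a characterization of solitons by their Bismut-Ricci forms \cite{SU, ASU2} and the formula for these forms in \cite{ASU2}. It then computes the Lee forms, classifies the invariant pluriharmonic functions, and matches an explicit potential against a Monge-Amp\`ere equation. We need none of these steps. Let $\mu_i$ be the momenta, $e_i = \partial/\partial\mu_i$ and $e^i = \N\mu_i$. In the frame $(e_i, Ie_i)$ for its first argument and $(e^j, Je^j)$ for its second, $\RR$ has only the components
\[
-\tfrac12\big(e_i(c_j) \pm e^j(b_i)\big),
\]
where $b_i$ and $c_j$ are the divergences of $e_i$ and $e^j$ for the volume form $e^{-f}dV_g$. The matrix $A$ does not appear, and both halves of the theorem follow at once. The terms quadratic in the connection never have to be computed, since they form the trace of a complex antilinear map. The complete proof is in \S\ref{s:local}, and the only result it quotes is the characterization of the Bismut connection.

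Two of the ingredients are known, and we reprove them. The normal form in Lemma \ref{l:normal} is Boulanger's. Formula \eqref{e:ricci} is a Bochner-type identity, which \v{S}evera and Valach \cite[\S 3]{SV} take as the definition of the generalized Ricci tensor. The idea of using a different frame in each argument comes from T-duality. Dualizing along all the orbits turns $A$ into a closed $B$-field, as in the construction of Lunin and Maldacena \cite{LM}, and T-duality preserves the soliton equation \cite{Buscher, Streets, SV}. Generalized K\"ahler T-duals of toric K\"ahler metrics are studied in \cite{BKK}, and the behavior of the canonical vector fields under T-duality in \cite{Cusenza}. No result on T-duality is used below.

The same frames give a quick comparison of the two metrics at infinity. The next statement is proved in \cite[Theorem 1.2]{ABSU} for solitons on Delzant manifolds, by a study of length spaces.

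\begin{thm} \label{t:complete}
Let $\tor$ be the Lie algebra of a compact torus $\T$ acting on $M$. Let $g$ and $g_K$ be $\T$-invariant metrics on $M$ which are related by an $A$-deformation on a dense open subset. If one of them is complete, then so is the other.
\end{thm}

\subsection{Solitons in dimension four}

A GKRS has \emph{rank $2$} if $X_I$ and $X_J$ are independent at some point. Put $\sigma = \frac12[I,J]g^{-1}$. In \cite{ABSU} the following is deduced from Theorem \ref{t:main} by means of the Gibbons-Hawking ansatz of \cite{SU}. We obtain it in \S\ref{s:four} from the identity $\N f = IX_I + JX_J$.

\begin{thm}[cf. {\cite[Theorem 1.4]{ABSU}}] \label{t:four}
Let $(M^4,g,I,J,f)$ be a GKRS of rank $2$ with $\sigma \not\equiv 0$. On the dense open set $\mathring M = \{\sigma \neq 0\}$ it is an $A$-deformation of a locally toric KRS $(g_K,J_K,f_K)$. If it is complete and of symplectic type on $M$, then this KRS extends to a complete KRS on $M$. The potential $f_K$ is nonconstant, and $g_K$ is not Ricci-flat unless it is flat.
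\end{thm}

\begin{rmk}
The last conclusion is stated in \cite{ABSU} as ``non-Ricci-flat'', which there stands for a nonzero soliton vector field. The flat exception does occur: take Euclidean $\R^4$ with constant anticommuting $I, J$ and a nonzero linear function $f$.
\end{rmk}

\section{Local theory} \label{s:local}

We first record two formulas which hold without any symmetry. We then describe $A$-deformations and their Bismut connections, and prove Theorem \ref{t:main}. Repeated indices are summed.

\subsection{Definitions and two divergence formulas}

We set $\omega_J = g(J\cdot,\cdot)$, so that the Lee form is given by $d\omega_J^{n-1} = \theta_J\wedge\omega_J^{n-1}$. The Bismut connection of a Hermitian structure $(g,J)$ is the unique connection which preserves $g$ and $J$ and has totally skew torsion. Its torsion is $-d^c_J\omega_J$ \cite{Bismut}. On a generalized K\"ahler manifold $\N^+$ and $\N^-$ are thus the Bismut connections of $J$ and $I$ respectively, and
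\begin{equation} \label{e:bracket}
\N^+_U V - \N^-_V U = [U,V].
\end{equation}
Our convention for the Ricci tensor is $\Rc^{\N^+}(U,V) = \tr(W \mapsto R^+(W,U)V)$. We regard $\N^{\pm}V$ as the endomorphism $W \mapsto \N^{\pm}_W V$. For a volume form $m$, define $\divg_m$ by $L_V m = (\divg_m V)\,m$.

\begin{lemma} \label{l:div}
Let $(g,I,J)$ be generalized K\"ahler, $f$ any function, and $m = e^{-f}dV_g$. For all vector fields $U, V$ and functions $\varphi$,
\begin{align}
\RR(U,V) &= \divg_m(\N^+_U V) - U(\divg_m V) - \tr(\N^+V\circ\N^-U), \label{e:ricci}\\
2X_J(\varphi) &= -\divg_m(J\N\varphi). \label{e:field}
\end{align}
Moreover $\divg_m X_J = 0$. The last two statements also hold with $I$ in place of $J$.
\end{lemma}

\begin{proof}
Substituting $[W,U] = \N^-_WU - \N^+_UW$ in the definition of curvature gives
\[
R^+(W,U)V = \N^+_W(\N^+_UV) - \big(\N^+_U(\N^+V)\big)W - (\N^+V\circ\N^-U)W.
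\]
Take the trace in $W$ and add $(\N^+_Udf)(V) = U(Vf) - (\N^+_UV)f$. Since $H$ is skew, every vector field $Y$ satisfies $\divg_m Y = \tr\N^+Y - Yf$, and \eqref{e:ricci} follows.

Let $\eta = e^{-f}\omega_J^{n-1}/(n-1)!$. Then $i_{J\alpha^\sharp}m = -\alpha\wedge\eta$ for every one-form $\alpha$, and $d\eta = (\theta_J - df)\wedge\eta$. Hence $2i_{X_J}m = -d\eta$. This form is closed, so $\divg_mX_J = 0$, and
\[
2X_J(\varphi)\,m = -d\varphi\wedge d\eta = d(d\varphi\wedge\eta) = -d(i_{J\N\varphi}m). \qedhere
\]
\end{proof}

\subsection{The \texorpdfstring{$A$}{A}-deformation and its Bismut connections} \label{ss:A}

Let $F$ and $X_1,\dots,X_n$ be as in Theorem \ref{t:main}. The $X_i$ commute, because $i_{[X_i,X_j]}F = d(F(X_j,X_i)) = 0$. The closed forms $d\mu_i := -i_{X_i}F$ define local momenta $\mu_i$. We call a tensor \emph{invariant} if the $X_i$ preserve it.

For a structure of symplectic type, the identity $J(I+J) = (I+J)I$ and the definition of $F$ give
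\begin{equation} \label{e:conj}
F(JU,V) = -F(U,IV), \qquad 2g(U,V) = F(U,JV) + F(V,JU).
\end{equation}

\begin{lemma}[cf. \cite{Boulanger}] \label{l:normal}
Let $(F,g,I,J)$ be an invariant generalized K\"ahler structure of symplectic type with $I\tor = J\tor$. There are local coordinates $(\mu,t)$ such that $X_i = \partial/\partial t_i$, $F = d\mu_i\wedge dt_i$ and, with $e_i = \partial/\partial\mu_i$,
\begin{equation} \label{e:normal}
Je_i = (G_{ik} + A_{ik})X_k, \qquad Ie_i = (G_{ik} - A_{ik})X_k.
\end{equation}
Here $G = \Hess u(\mu)$ is positive definite and $A$ is constant and skew. The fields $e_i$ and the matrices $G, A$ are globally defined on $\mathring M$.
\end{lemma}

\begin{proof}
Put $\HH = I\tor = J\tor$. By \eqref{e:conj} we have $F(U,JU) > 0$ for $U \ne 0$ and $F(JX_i,IX_j) = F(X_i,X_j) = 0$. So $\HH$ is a Lagrangian complement to $\tor$. As $J$ is integrable and invariant, the fields $X_i, JX_i$ all commute. Hence there are local functions $t_i$ with $dt_i(X_j) = \delta_{ij}$ and $dt_i|_{\HH} = 0$. In the coordinates $(\mu,t)$ we have $F = d\mu_i\wedge dt_i$, and $(e_i)$ is the global frame of $\HH$ dual to $(d\mu_i)$.

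Write $Je_i = \Psi_{ik}X_k$, and split the invariant matrix $\Psi$ into its symmetric part $G$ and skew part $A$. Then \eqref{e:conj} gives $Ie_i = \Psi_{ki}X_k$ and $G_{ij} = g(e_i,e_j)$. The Nijenhuis tensor of $J$ is determined by
\begin{equation} \label{e:nij}
N_J(e_i,e_j) = (\partial_j\Psi_{ik} - \partial_i\Psi_{jk})\,JX_k, \qquad \partial_i = \partial/\partial\mu_i,
\end{equation}
and that of $I$ by the same formula with $I$ and $\Psi^T$. So $\partial_jG_{ik}$ and $\partial_jA_{ik}$ are both symmetric in $i,j$. The first condition makes $G$ locally a Hessian. The second gives $dA = 0$, since a $3$-tensor which is symmetric in one pair of indices and skew in another is zero.
\end{proof}

The lemma applies in particular to an invariant K\"ahler structure $(g_K,J_K)$ with K\"ahler form $F$, called \emph{locally toric}. This is the case $I = J$, that is, $A = 0$.

\begin{defn}
Let $(g_K,J_K)$ be locally toric, with frame $(e_i)$ and matrix $G$, and let $A\in\Lambda^2\tor$ be given by a constant skew matrix. The \emph{$A$-deformation} of $(g_K,J_K)$ is the triple $(g,I,J)$ defined by \eqref{e:normal} and the second equation of \eqref{e:conj}.
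\end{defn}

For any $G$ and $A$ as above, $G\pm A$ is invertible, so \eqref{e:normal} defines almost complex structures. They are integrable by \eqref{e:nij}. The first equation of \eqref{e:conj} holds, as one sees by taking $U\in\{e_i,Je_i\}$ and $V\in\{e_j,Ie_j\}$. It follows that $I$ and $J$ both preserve $g$, and that $2g = F(\cdot,(I+J)\cdot)$. Also
\[
g(e_i,e_j) = G_{ij}, \qquad g(e_i,X_j) = 0,
\]
so $g$ is positive definite and $F = -2g(I+J)^{-1}$. Write $(G^{ij}) = G^{-1}$ and $u_{ijk} = \partial_kG_{ij}$, and set
\[
e^i = G^{ij}e_j = \N\mu_i, \qquad \Gamma_{ij} = \tfrac12u_{ijk}\,e^k.
\]
None of these depends on $A$.

\begin{prop} \label{p:bismut}
Every $A$-deformation is generalized K\"ahler, and its Bismut connections are determined by
\begin{equation} \label{e:conn}
\begin{aligned}
\N^+J &= 0, &\qquad \N^+_{e_i}e_j &= \Gamma_{ij}, &\qquad \N^+_{Ie_i}e_j &= -J\Gamma_{ij},\\
\N^-I &= 0, & \N^-_{e_i}e_j &= \Gamma_{ij}, & \N^-_{Je_i}e_j &= -I\Gamma_{ij}.
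\end{aligned}
\end{equation}
\end{prop}

\begin{proof}
Take \eqref{e:conn} as the definition of two connections. They preserve $g$: on the frames $(e_j,Je_j)$ and $(e_j,Ie_j)$ this amounts to
\[
g(\Gamma_{ij},e_k) + g(e_j,\Gamma_{ik}) = \partial_iG_{jk}, \qquad g(\Gamma_{ij},e_k) - g(e_j,\Gamma_{ik}) = 0,
\]
and both hold because $g(\Gamma_{ij},e_k) = \frac12u_{ijk}$. They also satisfy \eqref{e:bracket}. Indeed, the difference of the two sides is a tensor, and it vanishes by the table
\[
\begin{array}{c|ccc}
(U,V) & \N^+_UV & \N^-_VU & [U,V]\\ \hline
(e_i,e_j) & \Gamma_{ij} & \Gamma_{ij} & 0\\
(Ie_i,Je_j) & \Gamma_{ij} & \Gamma_{ij} & 0\\
(e_i,Je_j) & J\Gamma_{ij} & -I\Gamma_{ij} & u_{ijk}X_k\\
(Ie_i,e_j) & -J\Gamma_{ij} & I\Gamma_{ij} & -u_{ijk}X_k
\end{array}
\]
together with $(I+J)\Gamma_{ij} = u_{ijk}X_k$, which comes from $(I+J)e^k = 2X_k$.

By \eqref{e:bracket} the torsions satisfy $T^+(U,V) = (\N^-_V - \N^+_V)U = -T^-(U,V)$. Both connections are metric, so $g(T^+(U,V),W)$ is skew in $U,W$, and hence totally skew. Thus $\N^{\pm}$ are the Bismut connections of $J$ and $I$, and $d^c_I\omega_I = -d^c_J\omega_J$. Finally $dd^c_J\omega_J = 0$, because $\omega_J$ is the $(1,1)$-part of the closed form $F$.
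\end{proof}

\subsection{Equivalence of the soliton equations}

Fix an $A$-deformation and a function $f$. Put
\[
m = e^{-f}dV_g, \qquad b_i = \divg_m e_i, \qquad c_i = \divg_m e^i.
\]
Since $dV_g$ is invariant, $f$ is invariant exactly when $m$ is. Note also that an invariant vector field tangent to $\tor$ preserves every invariant volume form.

\begin{prop} \label{p:tensor}
The field $X_J$ is everywhere tangent to $\tor$ if and only if $m$ is invariant. In that case
\begin{equation} \label{e:XIJ}
2X_J = (b_k + c_jA_{jk})X_k, \qquad 2X_I = (b_k - c_jA_{jk})X_k,
\end{equation}
and
\begin{equation} \label{e:tensor}
\begin{aligned}
2\RR(e_i,e^j) &= -e_i(c_j) - e^j(b_i), &\qquad \RR(e_i,Je^j) &= 0,\\
2\RR(Ie_i,Je^j) &= -e_i(c_j) + e^j(b_i), & \RR(Ie_i,e^j) &= 0.
\end{aligned}
\end{equation}
In particular, $\RR = 0$ if and only if all the $b_i$ and $c_i$ are constant.
\end{prop}

\begin{proof}
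The frames $(e_j,Je_j)$ and $(e^j,Je^j)$ are $g$-dual. Therefore
\[
J\N\mu_k = Je^k, \qquad J\N t_k = -dt_k(Je_j)\,e^j = -e_k - A_{jk}e^j,
\]
and \eqref{e:field} gives
\[
2X_J(\mu_k) = (Je^k)f, \qquad 2X_J(t_k) = b_k + c_jA_{jk}.
\]
As the $Je^k$ span $\tor$ at each point, this proves the first claim and the formula for $X_J$. For $X_I$, replace $A$ by $-A$.

Now let $m$ be invariant. For given $i,j$ put $Z = \frac12[e_i,e^j]$. Differentiating $G^{-1}$ shows that $Z = -G^{jk}\Gamma_{ik}$, so \eqref{e:conn} yields
\[
\N^+_{e_i}e^j = Z, \qquad \N^+_{Ie_i}e^j = JZ.
\]
This and the second line of \eqref{e:conn} show that
\[
\N^+V\circ I = J\circ\N^+V \quad\text{for } V\in\{e^j,Je^j\}, \qquad
\N^-U\circ J = -I\circ\N^-U \quad\text{for } U\in\{e_i,Ie_i\}.
\]
For such $U$ and $V$, the endomorphism $\N^+V\circ\N^-U$ anticommutes with $J$ and so has trace zero. Formula \eqref{e:ricci} reduces to
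\[
\RR(U,V) = \divg_m(\N^+_UV) - U(\divg_mV).
\]
The fields $JZ$ and $Je^j$ are invariant and tangent to $\tor$, so their divergences vanish, and $Ie_i$ annihilates the invariant function $c_j$. Hence the two mixed components vanish, and
\[
\RR(e_i,e^j) = \divg_mZ - e_i(c_j), \qquad \RR(Ie_i,Je^j) = -\divg_mZ.
\]
Finally $2\divg_mZ = \divg_m[e_i,e^j] = e_i(c_j) - e^j(b_i)$, which gives \eqref{e:tensor}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:main}]
In either part, Lemma \ref{l:normal} puts the given structure in the form \eqref{e:normal}; let $m$ be its weighted volume form. Keep $(e_i)$, $G$ and $m$ fixed, and let $A$ vary. By Proposition \ref{p:bismut}, each $A$ gives an invariant generalized K\"ahler structure on $\mathring M$ of symplectic type with $I\tor = J\tor$. We equip it with the potential $f$ defined by $e^{-f}dV_g = m$. For $A = 0$ we get a K\"ahler structure $(g_K,J_K,f_K)$, for which $X_I = X_J = -\frac12J_K\N f_K$.

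By Proposition \ref{p:tensor}, a member of this family is a soliton with $X_I,X_J$ tangent to $\tor$ if and only if $m$ is invariant and the functions $\divg_me_i$, $\divg_me^i$ are constant. This condition does not involve $A$. It holds for the given member, so it holds for all of them. By \eqref{e:XIJ}, the fields $X_I$ and $X_J$ then have constant coefficients. Their sum $b_kX_k$ is independent of $A$, so it equals $-J_K\N f_K$.
\end{proof}

\begin{rmk}
One has $b_i = -\partial_if_K$ and $c_j = G^{jk}(b_k - \partial_k\log\det G)$. When $b$ and $c$ are constant, the second relation integrates to the Monge-Amp\`ere equation of \cite{ABSU},
\[
\log\det\Hess u = b_k\mu_k - c_k\,\partial_ku + \mathrm{const}.
\]
\end{rmk}

\section{Global theory}

In this section we compare the two structures through their inverse metrics. Substituting \eqref{e:normal} into $g^{-1} = G^{ij}(e_i\otimes e_j + Je_i\otimes Je_j)$ and $Jg^{-1} = e^j\wedge Je_j$ gives
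\begin{equation} \label{e:inverse}
g^{-1} = g_K^{-1} + G^{ij}A_{ik}A_{jl}\,X_k\otimes X_l, \qquad Jg^{-1} = J_Kg_K^{-1} + A_{jk}\,e^j\wedge X_k.
\end{equation}
The formula for $Ig^{-1}$ is obtained by replacing $A$ with $-A$.

\subsection{Extension}

The following statement is also proved in \cite[\S 3.1]{ABSU}, extending the compact case treated in \cite{Boulanger, Wang}.

\begin{prop} \label{p:extend}
Let $\mathring M$ be open and dense in a symplectic manifold $(M,F)$, and suppose that the $X_i$ are smooth on $M$. If one of $(g,I,J)$ and $(g_K,J_K)$ extends to $M$, then so does the other, and $g \le g_K$.
\end{prop}

\begin{proof}
The forms $d\mu_i = -i_{X_i}F$ are smooth on $M$, and either metric may be used to compute $e^i = \N\mu_i$ and $G^{ij} = d\mu_j(e^i)$. So the correction terms in \eqref{e:inverse} are smooth on $M$ as soon as one metric extends, and the first of them is nonnegative. If $g_K$ extends, then $g^{-1} \ge g_K^{-1}$ extends as a positive definite tensor. If $g$ extends, then $g_K^{-1}$ extends as a nonnegative tensor, which is nondegenerate because $(g_K^{-1}F)^2 = -\mathrm{Id}$. The complex structures extend by \eqref{e:inverse}, and all the defining identities persist by continuity.
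\end{proof}

\subsection{Completeness}

We use Gordon's criterion \cite{Gordon}: a Riemannian manifold is complete if and only if it carries a smooth proper function $\varphi \ge 0$ with bounded gradient.

\begin{proof}[\bf Proof of Theorem \ref{t:complete}]
Suppose that one metric is complete, and choose such a $\varphi$ for it. The average $\bar\varphi$ of $\varphi$ over $\T$ still has bounded gradient. It is proper, since $\{\bar\varphi\le r\} \subset \T\cdot\{\varphi\le r\}$. As $X_k\bar\varphi = 0$, equation \eqref{e:inverse} gives $|d\bar\varphi|_g = |d\bar\varphi|_{g_K}$ on a dense set, hence everywhere. So the other metric is complete.
\end{proof}

\section{Rank \texorpdfstring{$2$}{2} solitons in dimension four} \label{s:four}

Here we check that the hypotheses of Theorem \ref{t:main} hold automatically in the setting of Theorem \ref{t:four}.

\subsection{The canonical symmetries}

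The next lemma is known \cite{ASU3, ABSU}. We derive it from three published facts.
\begin{enumerate}
\item[(a)] On a GKRS, $X_J$ preserves $(g,J)$ and $X_I$ preserves $(g,I)$ \cite[Proposition 4.1]{SU}.
\item[(b)] If $dH = 0$, the form $\rho_J(U,V) = \frac12\tr(J\circ R^+(U,V))$ is equal to $-\Rc^{\N^+}(U,JV) - (\N^+_U\theta_J)(JV)$ \cite{IP, GRFbook}.
\item[(c)] If $dH = 0$, then $g(R^+(U,V)W,Y) = g(R^-(W,Y)U,V)$ \cite{Bismut}.
\end{enumerate}

\begin{lemma} \label{l:sym}
On any GKRS, the fields $X_I$ and $X_J$ preserve $(g,I,J,f)$ and commute.
\end{lemma}

\begin{proof}
By (b), the soliton equation gives $\rho_J(U,V) = 2g(\N^+_UX_J,V)$. By (c) and $\N^-I = 0$, the form $\rho_J$ is $I$-invariant. So $\N^+X_J$ commutes with $I$, and \eqref{e:bracket} gives
\[
(L_{X_J}I)U = I\N^+_UX_J - \N^+_{IU}X_J = 0.
\]
By (a) and Lemma \ref{l:div}, $X_J$ preserves both $dV_g$ and $e^{-f}dV_g$, so it preserves $f$. Thus it preserves $(g,I,J,f)$, and therefore also $X_I$. The argument for $X_I$ is symmetric.
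\end{proof}

\subsection{Reduction to the toric case}

We recall from \cite{AGG, Hitchin} that $\sigma$ is the real part of a $J$-holomorphic Poisson tensor. If $\dim M = 4$ and $\sigma\not\equiv0$, then $I$ and $J$ induce the same orientation and $\theta_I = -\theta_J$. The set $\mathring M = \{\sigma\ne0\}$ is then dense and connected, and $\Omega = \sigma^{-1}$ is a symplectic form on it. Since $[I,J] = (I-J)(I+J)$, the structure is of symplectic type on $\mathring M$.

\begin{proof}[\bf Proof of Theorem \ref{t:four}]
From $\theta_I = -\theta_J$ we get $\N f = IX_I + JX_J$. The equations $X_If = X_Jf = 0$ therefore read
\[
g(X_I,JX_J) = g(X_J,IX_I) = 0.
\]
Let $\tor$ be the span of $X_I$ and $X_J$. At a point of $\mathring M$ where $\dim\tor = 2$, these equations say that $I\tor = \tor^\perp = J\tor$. Then $I+J$ exchanges $\tor$ and $\tor^\perp$, so $F|_{\tor\times\tor} = 0$. Also the invertible skew map $[I,J]$ preserves $\tor$, so $\Omega(X_I,X_J) \ne 0$.

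Such points exist because the rank is $2$ and $\mathring M$ is dense. The function $\Omega(X_I,X_J)$ is constant on $\mathring M$, since $X_I$ and $X_J$ commute and preserve the closed form $\Omega$. Hence $\dim\tor = 2$ on all of $\mathring M$, and Theorem \ref{t:main} applies there.

Suppose now that the structure is complete and of symplectic type on $M$. By Proposition \ref{p:extend}, $(g_K,J_K)$ extends to $M$ with $g_K\ge g$, so $g_K$ is complete. The relation $e^{-f}dV_g = e^{-f_K}dV_{g_K}$ extends $f_K$, and the soliton equation holds by continuity. Finally $J_K\N f_K = -(X_I+X_J)$ is not identically zero. If $g_K$ is Ricci-flat, then $\N f_K$ and $J_K\N f_K$ are nonzero parallel fields. In that case $g_K$ is locally the product of a plane and a Ricci-flat surface, so it is flat.
\end{proof}

\end{document}
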